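\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\nuhat}{\widehat{\nu}}
\newcommand{\varep}{\varepsilon}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFhat}{\widehat{\HF}}
\newcommand{\spinc}{\operatorname{spin}^c}
\newcommand{\Vl}{\underline{V}_0}
\newcommand{\Vu}{\overline{V}_0}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Cone}{Cone}
\numberwithin{equation}{section}

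\title[Homeomorphic knot traces and zero surgeries]{Homeomorphic knot traces, zero surgeries, and the topological part of $\widehat{\nu}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The concordance invariant $\nuhat=2\tau-\varep$ is an invariant of smooth knot traces. We determine exactly how much of it is topological. For even $n$, the sign of $\nuhat(K)-n$ depends only on the homeomorphism type of the $n$-trace of $K$, and in fact only on the spin homology cobordism class of its boundary. No finer information about $\nuhat$ is topological, and for odd $n$ none is. In particular, knots with $\tau>0$ and $\tau<0$ never have spin homology cobordant zero surgeries. The proof also shows that the involutive concordance invariants $\Vl$ and $\Vu$ are homology cobordism invariants of the zero surgery. Moreover, we obtain exotic traces from Yasui's patterns for every companion knot, and we disprove a conjecture of Hom and Wan about these patterns.
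\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology provides the concordance invariants $\tau$ \cite{OS-4ball}, $\nu$ \cite{OS-rational}, and $\varep$ \cite{Hom-cables}. In this paper we ask what the topology of a knot trace, or of its boundary, knows about them. Let $X_n(K)$ denote the $n$-trace of a knot $K\subset S^3$, that is, the union of $B^4$ and a $2$-handle attached along $K$ with framing $n$. Hom and Wan \cite{HW}, completing work of Hayden, Mark, and Piccirillo \cite{HMP}, proved that
\[
\nuhat(K)=|\varep(K)|\,(2\nu(K)-1)=2\tau(K)-\varep(K)
\]
depends only on the diffeomorphism type of $X_n(K)$. They also showed that comparing $\nuhat(K)$ with $n$ decides whether $X_n(K)$ induces a nonzero map on $\HFhat$, and hence obstructs symplectic fillings.

Since $\nuhat$ detects exotic pairs, it is not a homeomorphism invariant. We prove that for even framings the comparison with $n$ is one. Here $\sgn$ takes values in $\{-1,0,1\}$.

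\begin{theorem}\label{thm:homeo}
Let $n$ be even. If the oriented traces $X_n(K)$ and $X_n(K')$ are homeomorphic, then
\[
\sgn(\nuhat(K)-n)=\sgn(\nuhat(K')-n).
\]
\end{theorem}

The reason is three-dimensional. For even $n$, the trace $X_n(K)$ has a unique spin structure, and we write $\s_K$ for its restriction to $S^3_n(K)$. We call a smooth homology cobordism from $S^3_n(K)$ to $S^3_n(K')$ \emph{even} if it has a spin structure restricting to $\s_K$ and $\s_{K'}$, and \emph{odd} otherwise.

\begin{theorem}\label{thm:cobordism}
Let $n$ be even. If there is an even homology cobordism from $S^3_n(K)$ to $S^3_n(K')$, then $\sgn(\nuhat(K)-n)=\sgn(\nuhat(K')-n)$.
\end{theorem}

The case $n=0$ should be compared with a series of negative results. Cochran, Franklin, Hedden, and Horn \cite{CFHH} showed that $\tau$ is not a homology cobordism invariant of the zero surgery, and Levine's computations \cite{Levine} give the same conclusion for $\varep$. In his disproof of the Akbulut--Kirby conjecture, Yasui \cite{Yasui} showed that neither is determined by the homeomorphism type of the $0$-trace. Theorem \ref{thm:cobordism} says that in all examples with an even cobordism, $\tau(K)>0$ forces $\tau(K')\geq 0$.

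The sign in Theorem \ref{thm:homeo} is all of the topological information in $\nuhat$:

\begin{theorem}\label{thm:optimal}
Fix an integer $n$, and let $\phi$ be a function on the set $\{0\}\cup(2\Z+1)$ of values of $\nuhat$. Then $\phi(\nuhat(K))$ is an invariant of the oriented homeomorphism type of $X_n(K)$ if and only if
\begin{itemize}
\item $n$ is even and $\phi(a)$ depends only on $\sgn(a-n)$, or
\item $n$ is odd and $\phi$ is constant.
\end{itemize}
\end{theorem}

We prove Theorem \ref{thm:cobordism} using involutive Heegaard Floer homology \cite{HM}. Write $\sim$ for local equivalence, whose definition is recalled in Section \ref{sec:cone}. The case $n=0$ rests on the following stronger statement.

\begin{theorem}\label{thm:local}
Let $V$ be a homology cobordism from $S^3_0(K)$ to $S^3_0(K')$.
\begin{enumerate}
\item If $V$ is even, then $S^3_{1/j}(K)\sim S^3_{1/j}(K')$ for every integer $j\neq0$.
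\item If $V$ is odd, then $S^3_1(K)\sim S^3_{1/2}(K')$ and $S^3_{1/2}(K)\sim S^3_1(K')$.
\end{enumerate}
\end{theorem}

The meridians of $K$ and $K'$ need not be concordant in $V$, even when $V$ is a product. Thus $V$ gives no evident homology cobordism between these surgeries.

\begin{corollary}\label{cor:V0}
The Hendricks--Manolescu invariants $\Vl(K)$ and $\Vu(K)$ depend only on the homology cobordism class of $S^3_0(K)$. If $\Arf(K)=1$, or $\Vl(K)\neq V_0(K)$, or $\Vu(K)\neq0$, then every knot $K'$ whose zero surgery is homology cobordant to $S^3_0(K)$ satisfies $\sgn\nuhat(K')=\sgn\nuhat(K)$.
\end{corollary}

\begin{remark}
We relate these results to earlier work.
\begin{enumerate}
\item The correction terms of $S^3_0(K)$ determine $V_0(K)$ and $V_0(-K)$ \cite{OS-absolute, NiWu}; see \cite{SanoSato} for applications. Since $\nuhat(K)>0$ implies $V_0(K)>0$, this constrains the sign of $\nuhat(K)$ when one of the two numbers vanishes. It gives no constraint when both are positive.
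\item Lin \cite{Lin} used $\operatorname{Pin}(2)$-monopole Floer homology to study the Manolescu correction terms of $1/j$-surgeries in terms of the zero surgery. This is the closest precedent for Theorem \ref{thm:local} that we know. Our proof instead uses two dual knots in a single $3$-manifold, as in the RBG links of Manolescu and Piccirillo \cite{MP}.
\item Our main external input is the involutive surgery formula of Hendricks, Hom, Stoffregen, and Zemke \cite{HHSZ}. The idea of studying local equivalence modulo $U$ is due to Dai, Hom, Stoffregen, and Truong \cite{DHST}.
\end{enumerate}
\end{remark}

We have not been able to remove the parity hypothesis in general.

\begin{question}
Can two knots with the same zero surgery have $\nuhat$-invariants of opposite signs?
\end{question}

We next turn to Yasui's patterns $P_{n,m}$ and $Q_{n,m}$, drawn in \cite[Figure 1]{HW}. The $n$-traces of $P_{n,m}(K)$ and $Q_{n,m}(K)$ are always homeomorphic. Hom and Wan proved that they are not diffeomorphic when $m\geq0$, $n<2\tau(K)$, and $\varep(K)\in\{0,1\}$. They conjectured that the pair is exotic unless $K$ is the unknot and $m=n=0$ \cite[Conjecture 1.5]{HW}. For $m=0$ we remove the hypothesis on $\varep$, and we show that the conjecture is false.

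\begin{theorem}\label{thm:exotic}
Let $K$ be a knot in $S^3$.
\begin{enumerate}
\item\label{it:exotic} For every $n<2\tau(K)$, the traces $X_n(P_{n,0}(K))$ and $X_n(Q_{n,0}(K))$ form an exotic pair.
\item\label{it:slice} If $K$ is slice, then $X_0(P_{0,m}(K))\cong X_0(Q_{0,m}(K))$ for every integer $m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:classes}
For every knot $K$ and every $n\neq2\tau(K)$, there are knots $J$ and $J'$, with $J$ concordant to $K$, such that $X_n(J)$ and $X_n(J')$ form an exotic pair.
\end{corollary}

We do not settle the other cases with $n\geq2\tau(K)$. Some of them are claimed in \cite{HW, ST}, but those claims rely on values of $\varep$ that conflict with the crossing change inequality; see Remark \ref{rem:table}.

Finally, for even framings the filling obstruction of \cite{HW} applies to all traces of a given homeomorphism type at once.

\begin{theorem}\label{thm:filling}
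Let $n$ be even and $n>\nuhat(K)$. If $X_n(K')$ is homeomorphic to $X_n(K)$, or more generally if there is an even homology cobordism between their boundaries, then $X_n(K')$ is not a strong symplectic filling of any contact structure on its boundary.
\end{theorem}

Throughout, Floer homology has coefficients in $\F=\Z/2\Z$. Homology cobordisms are smooth and integral, and homeomorphisms and diffeomorphisms preserve orientation. We write $\cong$ for diffeomorphism, $O$ for the unknot, and $-K$ for the reverse of the mirror of $K$. Note that $\nuhat(-K)=-\nuhat(K)$.

\section*{Organization}
In Section \ref{sec:cone}, we recover the comparison between $\nuhat(K)$ and $n$ from the involutive mapping cone, and prove Theorem \ref{thm:cobordism} for $n\neq0$. Section \ref{sec:zero} treats zero surgeries and completes the proofs of Theorems \ref{thm:homeo}, \ref{thm:cobordism}, and \ref{thm:local}. We prove Theorems \ref{thm:optimal} and \ref{thm:exotic} in Section \ref{sec:exotic}, and Theorem \ref{thm:filling} in Section \ref{sec:fillings}.

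\section{The mapping cone and the involution}\label{sec:cone}

We first fix notation, following \cite{HM, HMZ}. An \emph{$\iota$-complex} is a finitely generated, free, graded chain complex $C$ over $\F[U]$, where $\deg U=-2$ and $U^{-1}H_*(C)$ has rank one, together with a grading-preserving chain map $\iota$ satisfying $\iota^2\simeq\operatorname{id}$. A \emph{local map} is a grading-preserving chain map that commutes with $\iota$ up to homotopy and induces an isomorphism on $U^{-1}H_*$. All maps and homotopies are $\F[U]$-linear. We write $C\leq C'$ if there is a local map $C\to C'$, and $C\sim C'$ if there are local maps in both directions.

A spin rational homology sphere $(Y,\s)$ has an $\iota$-complex $\CF^-(Y,\s)$, and we apply the symbols $\leq$ and $\sim$ to the manifolds as well. We place the generator of $\HF^-(S^3)$ in degree $0$. Reversing the orientation of $Y$ dualizes its $\iota$-complex, and so preserves the relation $\sim$.

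Let $W$ be a spin cobordism between rational homology spheres with $b_1(W)=b_2^+(W)=0$. The induced map $F_W$ on $\CF^-$ has degree $b_2(W)/4$ and induces an isomorphism on $U^{-1}H_*$ \cite[Section 9]{OS-absolute}. It commutes with $\iota$ up to homotopy \cite[Proposition 4.9]{HM}. In particular, spin homology cobordant rational homology spheres are locally equivalent.

For an $\iota$-complex $C$, let $\widehat H(C)=H_*(C/UC)$. The endomorphism $1+\iota_*$ of $\widehat H(C)$ preserves degree and squares to zero. We may therefore form the graded vector space
\[
T(C)=\ker(1+\iota_*)/\im(1+\iota_*).
\]
A local map induces a grading-preserving map on $T$.

\begin{lemma}\label{lem:tate}
If $C\sim C'$ and both $T(C)$ and $T(C')$ are one-dimensional, then they are supported in the same degree.
\end{lemma}

\begin{proof}
Let $f\colon C\to C'$ and $g\colon C'\to C$ be local maps. There are only finitely many grading-preserving endomorphisms of $C$, so some power $e=(gf)^r$ with $r\geq1$ is idempotent. The subcomplex $eC$ is a direct summand of $C$, and hence is free. Since $e$ is local, $U^{-1}H_*(eC)$ has rank one. Thus $eC$ has odd rank, and $H_*(eC/UeC)$ has odd dimension.

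This last group is the image of the idempotent $e_*$ on $\widehat H(C)$. Because $e_*$ commutes with $\iota_*$, the splitting $\widehat H(C)=\im e_*\oplus\ker e_*$ is preserved by $1+\iota_*$. A square-zero endomorphism of an odd-dimensional space has nonzero homology, so $e$ acts nontrivially on $T(C)$. Hence $f$ induces a nonzero grading-preserving map $T(C)\to T(C')$.
\end{proof}

Now let $K$ be a knot in $S^3$. Consider the subcomplexes
\[
A_s^-=\{i\leq0,\ j\leq s\}\qquad\text{and}\qquad B^-=\{i\leq0\}
\]
of $\CFK^\infty(K)$, and the inclusion $v_s\colon A_s^-\to B^-$. Reducing modulo $U$ gives the usual map $\widehat v_s\colon\widehat A_s\to\widehat B$. Here $H_*(\widehat B)=\F$ lies in degree $0$, and $\widehat v_{s,*}$ is surjective if and only if $s\geq\nu(K)$ \cite{OS-rational}. Define
\[
E_s(K)=\Cone\big((v_s,v_s)\colon A_s^-\oplus A_s^-\to B^-\big).
\]
The copies of $A_s^-$ carry their Maslov grading, and the grading of $B^-$ is lowered by one. The involution on $E_s(K)$ exchanges the copies of $A_s^-$ and is the identity on $B^-$.

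\begin{theorem}[{\cite[Theorem 1.6 and Proposition 22.9]{HHSZ}}]\label{thm:HHSZ}
Let $k$ and $j$ be positive integers.
\begin{enumerate}
\item\label{it:integer} The $\iota$-complex of $(S^3_{2k}(K),\s_K)$ is locally equivalent to $E_k(K)$ with its grading lowered by $1/4$.
\item\label{it:rational} The $\iota$-complex of $S^3_{1/j}(K)$ is locally equivalent to $E_0(K)$ if $j$ is even, and to $A_0^-$ with the knot involution $\iota_K$ if $j$ is odd.
\end{enumerate}
\end{theorem}

In \cite{HHSZ}, the $\spinc$ structure underlying $\s_K$ is denoted $[k]$. Indeed, the label $s$ of a $\spinc$ structure on $X_{2k}(K)$ is determined by $\langle c_1,\sigma\rangle+2k=2s$, where $\sigma$ generates $H_2$.

\begin{proposition}\label{prop:degree}
The space $T(E_s(K))$ is one-dimensional. It lies in degree $-1$ if $s<\nu(K)$, and in degree $0$ if $s\geq\nu(K)$.
\end{proposition}

\begin{proof}
Let $D=H_*(\widehat A_s)\oplus H_*(\widehat A_s)$, with $\iota_*$ exchanging the summands. Then $D$ is acyclic with respect to $1+\iota_*$. The long exact sequence of the cone is $\iota$-equivariant. If $s<\nu(K)$, then $\widehat v_{s,*}=0$, and this sequence becomes
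\[
0\to\F_{(-1)}\to\widehat H(E_s(K))\to D\to0.
\]
If $s\geq\nu(K)$, then $\widehat v_{s,*}$ is surjective, and it becomes
\[
0\to\widehat H(E_s(K))\to D\to\F_{(0)}\to0.
\]
Subscripts denote degrees. Regard each as a short exact sequence of complexes with the degree-preserving differential $1+\iota_*$. Since $D$ is acyclic, $T(E_s(K))$ is $\F_{(-1)}$ in the first case and $\F_{(0)}$ in the second.
\end{proof}

\begin{corollary}\label{cor:threshold}
If $E_s(K)\sim E_s(K')$, then $\nu(K)>s$ if and only if $\nu(K')>s$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:tate} and Proposition \ref{prop:degree}.
\end{proof}

Recall that $\varep(K)=0$ implies $\nu(K)=0$. Hence
\begin{equation}\label{eq:compare}
\nu(K)>k\iff\nuhat(K)>2k\qquad\text{for every integer }k\geq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cobordism} for $n\neq0$]
Reversing orientations replaces $(K,K',n)$ by $(-K,-K',-n)$ and negates both signs. So we may assume that $n=2k>0$. The even homology cobordism gives a local equivalence $(S^3_n(K),\s_K)\sim(S^3_n(K'),\s_{K'})$. By Theorem \ref{thm:HHSZ}\eqref{it:integer}, we have $E_k(K)\sim E_k(K')$. Corollary \ref{cor:threshold} and \eqref{eq:compare} now show that $\nuhat(K)>n$ if and only if $\nuhat(K')>n$. Neither invariant equals $n$, because $\nuhat$ is zero or odd.
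\end{proof}

\section{Zero surgeries}\label{sec:zero}

We will compare two homology spheres obtained by surgery on the same homology $S^1\times S^2$. The idea is to map both to a third manifold by negative definite spin cobordisms, and to arrange that one of the two maps is invertible. Invertibility comes from the following standard consequence of the mapping cone formula.

\begin{lemma}\label{lem:large}
Let $J$ be a knot of genus $g$ in an integer homology sphere $\Sigma$, and let $N>2g$ be even. Let $W$ be the cobordism given by a $(-N)$-framed $2$-handle along $J$, with its spin structure $\mathfrak t$. Then
\[
F_W\colon\CF^-(\Sigma)\to\CF^-(\Sigma_{-N}(J),\mathfrak t)
\]
is a homotopy equivalence.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{OS-integer}, the group $\HF^+(\Sigma_{-N}(J),\mathfrak t)$ is the homology of the cone of the maps
\[
v_s\colon A_s^+\to B_s^+,\qquad h_s\colon A_s^+\to B_{s-N}^+,\qquad s\equiv N/2\pmod N.
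\]
The map induced by $(W,\mathfrak t)$ is given by the inclusion of $B^+_{-N/2}$. The quotient of the cone by $B^+_{-N/2}$ is a direct sum of two complexes. One contains $A_s^+$ and $B_s^+$ for $s\geq N/2$. The other contains $A_s^+$ and $B^+_{s-N}$ for $s\leq-N/2$.

Filter each of them by $|s|$. The filtrations are exhaustive and bounded below. The associated graded pieces are the cones of $v_s$ for $s\geq N/2$ and of $h_s$ for $s\leq-N/2$, and these are acyclic because $N/2>g$. Thus $W$ induces an isomorphism on $\HF^+$. It also induces one on $\HF^\infty$, being negative definite, and hence on $\HF^-$ by the five lemma. A quasi-isomorphism of finitely generated free complexes over $\F[U]$ is a homotopy equivalence.
\end{proof}

For a framed knot $\kappa$ in a $3$-manifold $Y$, write $Y(\kappa)$ for the result of surgery, and $\kappa_j$ for the same knot with its framing decreased by $j$. We say that $\kappa$ is \emph{compatible} with a spin structure if that structure extends over a $2$-handle attached along $\kappa$. Suppose that $H_1(Y)=\Z$ is generated by $\kappa$. Then $Y(\kappa)$ is an integer homology sphere. Moreover, $\kappa$ is compatible with exactly one of the two spin structures on $Y$, and $\kappa_j$ is compatible with the same one if and only if $j$ is even.

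\begin{proposition}\label{prop:square}
Let $(Y,\s)$ be a closed spin $3$-manifold with $H_1(Y)=\Z$. Let $\kappa$ and $\kappa'$ be framed knots in $Y$, each generating $H_1(Y)$, and suppose that $\kappa'$ is compatible with $\s$. Then
\[
Y(\kappa_j)\leq Y(\kappa')
\]
for all sufficiently large $j$ such that $\kappa_j$ is compatible with $\s$.
\end{proposition}

\begin{proof}
Make the knots disjoint, and attach $2$-handles to $Y\times[0,1]$ along $\kappa_j$ and $\kappa'$. This gives a cobordism $W$ from $Y$ to a manifold $Z$. The structure $\s$ extends over $W$, inducing a spin structure $\mathfrak t$ on $Z$. The two orders of attaching the handles give two decompositions of $W$:
\[
Y\xrightarrow{\ W_1\ }Y(\kappa_j)\xrightarrow{\ W_2\ }Z
\qquad\text{and}\qquad
Y\xrightarrow{\ W_1'\ }Y(\kappa')\xrightarrow{\ W_2'\ }Z.
\]
The second homology of each of $W_1$ and $W_1'$ comes from $Y$, so both have signature zero.

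The handle of $W_2'$ is attached along a knot in $Y(\kappa')$ that does not depend on $j$. Its framing, measured against the Seifert framing, is $-N$, where $N-j$ is a constant. Since $W_2'$ is spin, $N$ is even. For large $j$, it follows that $Z$ is a rational homology sphere and that Lemma \ref{lem:large} applies to $W_2'$. By additivity of the signature,
\[
\sigma(W_2)=\sigma(W)=\sigma(W_2')=-1.
\]
Thus $W_2$ and $W_2'$ are both negative definite spin cobordisms with $b_1=0$ and $b_2=1$, and both end at $(Z,\mathfrak t)$. They induce maps
\[
\CF^-(Y(\kappa_j))\xrightarrow{\ F_{W_2}\ }\CF^-(Z,\mathfrak t)\xleftarrow{\ F_{W_2'}\ }\CF^-(Y(\kappa')).
\]
Each has degree $1/4$, commutes with $\iota$ up to homotopy, and is an isomorphism on $U^{-1}H_*$. The map on the right has a homotopy inverse $G$, which has degree $-1/4$ and also commutes with $\iota$ up to homotopy. Then $G\circ F_{W_2}$ is the required local map.
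\end{proof}

To use Proposition \ref{prop:square} with a homology cobordism, we move both meridians to a common level.

\begin{lemma}\label{lem:middle}
Let $V$ be a homology cobordism from $Y$ to $Y'$, and let $\kappa\subset Y$ and $\kappa'\subset Y'$ be framed knots. Then $V$ is a union of homology cobordisms $V_1$ from $Y$ to $Y''$ and $V_2$ from $Y''$ to $Y'$, with the following property. There are framed annuli in $V_1$ and $V_2$ joining $\kappa$ and $\kappa'$ to framed knots $\lambda,\lambda'\subset Y''$, and for every $j$, the manifolds $Y''(\lambda_j)$ and $Y''(\lambda'_j)$ are homology cobordant to $Y(\kappa_j)$ and $Y'(\kappa'_j)$, respectively.
\end{lemma}

\begin{proof}
Build $V$ from $Y$ using handles of index $1$, $2$, and $3$. The handle chain complex $C_3\to C_2\to C_1$ is acyclic. After sliding $2$-handles, we may assume that a subset of them maps to a basis of $C_1$. Let $V_1$ consist of $Y\times[0,1]$, the $1$-handles, and these $2$-handles, and let $V_2$ be the rest of $V$. Then $H_*(V_1,Y)=0$ and $H_*(V_2,Y'')=H_*(V,V_1)=0$. By duality, both pieces are homology cobordisms.

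By general position, we may take the attaching regions of the handles of $V_1$ to miss $\kappa$. This gives the annulus $\kappa\times[0,1]\subset V_1$ and the knot $\lambda$. Attaching the same handles to $Y(\kappa_j)\times[0,1]$ gives a cobordism to $Y''(\lambda_j)$ with the same acyclic handle chain complex. Turned upside down, $V_2$ is built from $Y'$ using $1$- and $2$-handles, so the same argument applies to $\kappa'$.
\end{proof}

We are now ready to prove Theorem \ref{thm:local}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $Y=S^3_0(K)$ and $Y'=S^3_0(K')$, and let $\kappa$ and $\kappa'$ be the $0$-framed meridians of $K$ and $K'$. They are compatible with $\s_K$ and $\s_{K'}$. A slam dunk shows that
\[
Y(\kappa_j)=S^3_{1/j}(K)\qquad\text{and}\qquad Y'(\kappa'_j)=S^3_{1/j}(K').
\]
Each spin structure on either end extends uniquely over $V$. Set $\delta=0$ if $V$ is even and $\delta=1$ if $V$ is odd. Then $\kappa_j$ and $\kappa'_{j'}$ are compatible with the same spin structure on $V$ exactly when $j\equiv j'+\delta\pmod2$.

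Fix positive integers $j$ and $j'$ satisfying this congruence. Take $Y''$, $\lambda$, and $\lambda'$ from Lemma \ref{lem:middle}. Each of the two knots generates $H_1(Y'')=\Z$, and compatibility is carried along the framed annuli. For a sufficiently large $l\equiv j\pmod2$, we obtain
\[
S^3_{1/j}(K)\sim S^3_{1/l}(K)\sim Y''(\lambda_l)\leq Y''(\lambda'_{j'})\sim S^3_{1/j'}(K').
\]
The first relation is Theorem \ref{thm:HHSZ}\eqref{it:rational}, the third is Proposition \ref{prop:square}, and the others come from Lemma \ref{lem:middle}. Exchanging the roles of the two knots gives the opposite inequality. Hence $S^3_{1/j}(K)\sim S^3_{1/j'}(K')$.

This proves the theorem for positive surgery coefficients. For negative ones, apply the result to $-V$ and use $S^3_{-1/j}(K)=-S^3_{1/j}(-K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cobordism} for $n=0$]
By Theorem \ref{thm:local}, we have $S^3_{1/2}(K)\sim S^3_{1/2}(K')$. Therefore $E_0(K)\sim E_0(K')$. By Corollary \ref{cor:threshold} and \eqref{eq:compare}, $\nuhat(K)>0$ if and only if $\nuhat(K')>0$. Reversing orientations shows that $\nuhat(K)<0$ if and only if $\nuhat(K')<0$.
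\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
The restriction of the homeomorphism to the boundary is isotopic to a diffeomorphism $f$. The smooth manifold $X_n(K)\cup_f-X_n(K')$ is homeomorphic to the double of $X_n(K)$, which is $S^2\times S^2$ because $n$ is even. It is therefore spin, and so $f$ carries $\s_K$ to $\s_{K'}$. Apply Theorem \ref{thm:cobordism} to the mapping cylinder of $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:V0}]
The correction terms $\underline d$, $d$, and $\overline d$ are invariants of local equivalence. By \cite[Proposition 1.7]{HHSZ} and \cite{NiWu}, the triple $-\frac12(\underline d,d,\overline d)$ equals
\[
\big(\Vl(K),V_0(K),\Vu(K)\big)\ \text{ for }S^3_1(K),\qquad
\big(V_0(K),V_0(K),0\big)\ \text{ for }S^3_{1/2}(K).
\]
Let $V$ be a homology cobordism from $S^3_0(K)$ to $S^3_0(K')$. If $V$ is even, Theorem \ref{thm:local} shows at once that $K$ and $K'$ have the same $\Vl$ and $\Vu$. If $V$ is odd, it gives
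\begin{equation}\label{eq:odd}
\Vl(K)=V_0(K)=V_0(K')=\Vl(K'),\qquad\Vu(K)=\Vu(K')=0.
\end{equation}
This proves the first assertion.

The Rokhlin invariant of $S^3_0(K)$, taken in $\Z/16\Z$, is $0$ for $\s_K$ and $8\Arf(K)$ for the other spin structure. If $V$ is odd, the latter structure is spin homology cobordant to $\s_{K'}$, and so $\Arf(K)=0$. Together with \eqref{eq:odd}, this shows that each hypothesis of the second assertion forces $V$ to be even. Theorem \ref{thm:cobordism} then applies.
\end{proof}

\section{Exotic traces}\label{sec:exotic}

\subsection{Yasui's patterns}
Let $R$ stand for either $P$ or $Q$. The pattern $R_{0,m}$ has winding number one, and $R_{n,m}(K)$ is the satellite formed from it using the $n$-framing of $K$. Thus
\[
S^3_n(R_{n,m}(K))=M_{R,m}\cup Z_K,
\]
where $Z_K$ is the exterior of $K$ and $M_{R,m}$ is the result of $0$-surgery on the pattern in the solid torus. We use the following known facts.
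\begin{enumerate}
\item[(Y1)] There is a homeomorphism $X_n(P_{n,m}(K))\to X_n(Q_{n,m}(K))$. On the boundary it is a diffeomorphism that carries $M_{P,m}$ to $M_{Q,m}$ and is the identity on $Z_K$ \cite[Theorem 3.2 and Lemma 4.3]{Yasui}; see also \cite[Section 2.1]{HMP}.
\item[(Y2)] The knot $Q_{n,m}(K)$ is concordant to $K$, and $P_{0,m}(O)$ is unknotted. For $m\geq0$, changing one crossing in the clasp of $P_{n,m}(K)$ gives $K$ \cite{Yasui}.
\item[(Y3)] The manifold $M_{P,0}$ is hyperbolic \cite[Section 2.2]{HMP}.
\item[(Y4)] If $\varep(K)\in\{0,1\}$ and $n<2\tau(K)$, then $\tau(P_{n,0}(K))=\tau(K)+1$ \cite[Theorem 1.6]{Bodish}. The case $n=0$ is due to Levine \cite{Levine}.
\end{enumerate}

\begin{lemma}\label{lem:jump}
If $\varep(K)\in\{0,1\}$ and $n<2\tau(K)$, then $\nuhat(P_{n,0}(K))=2\tau(K)+1$.
\end{lemma}

\begin{proof}
Let $J=P_{n,0}(K)\#-K$. By (Y2) and (Y4), we have $\tau(J)=g_4(J)=1$. This implies $\varep(J)=1$, and hence $\varep(J\#K)=1$ \cite{Hom-cables}. Since $J\#K$ is concordant to $P_{n,0}(K)$, the lemma follows.
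\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
One direction is Theorem \ref{thm:homeo}. Conversely, suppose that $\phi(\nuhat(K))$ is a homeomorphism invariant of $X_n(K)$.

Let $a\geq n$ be odd, and let $K$ be the $(2,a-2)$-cable of the right-handed trefoil. By \cite{Hom-cables}, we have $\varep(K)=1$ and $2\tau(K)=a+1>n$. Then $\nuhat(Q_{n,0}(K))=a$ by (Y2), and $\nuhat(P_{n,0}(K))=a+2$ by Lemma \ref{lem:jump}. Using (Y1), and then the mirror images of these examples, we find that
\[
\phi(a)=\phi(a+2)\ \text{ for odd }a\geq n,\qquad
\phi(a)=\phi(a-2)\ \text{ for odd }a\leq n.
\]
Taking $K=O$ instead gives $\phi(0)=\phi(1)$ if $n<0$, and its mirror gives $\phi(0)=\phi(-1)$ if $n>0$. For even $n$, these relations say that $\phi$ is constant on each side of $n$. For odd $n$, the two chains of relations meet at $a=n$, so $\phi$ is constant.
\end{proof}

\subsection{Arbitrary companions}
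When $\varep(K)=-1$, we will distinguish the two traces after attaching one more handle to each.

\begin{lemma}\label{lem:handle}
Attach a $2$-handle to $X_n(R_{n,m}(K))$ along a curve of slope $n+1$ on $\partial Z_K$, with the framing given by this torus. The result is diffeomorphic to
\[
X_{-1}(R_{-1,m}(O))\,\natural\,X_{n+1}(K).
\]
\end{lemma}

\begin{proof}
In $S^3$, the new attaching circle $c$ is a copy of $K$ with framing $n+1$. Push it slightly out of the solid torus containing the pattern. The core of this solid torus is now the framing pushoff of $c$. Slide the whole solid torus over $c$. It becomes unknotted and split from $c$, and its $(n+1)$-framing becomes the $0$-framing. Its $n$-framing therefore becomes the $(-1)$-framing, and the satellite becomes the $(-1)$-framed knot $R_{-1,m}(O)$.
\end{proof}

For a $4$-manifold $X$ built from $B^4$ and $2$-handles, let $\rho(X)$ be the dimension of the span of the images of the maps
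\[
F_{X,\mathfrak t}\colon\HFhat(S^3)\to\HFhat(\partial X),
\]
where $\mathfrak t$ ranges over the $\spinc$ structures on $X$. This is the diffeomorphism invariant used in \cite{HW}. It has the following properties.
\begin{enumerate}
\item[(R1)] If $n<\nuhat(J)$, then $\rho(X_n(J))>0$ \cite[Theorem 1.10]{HW}.
\item[(R2)] We have $\rho(X_{-1}(J))=2$ if $\nuhat(J)=1$, and $\rho(X_{-1}(J))=1$ if $\nuhat(J)=0$ \cite[Proposition 2.2]{HW}.
\item[(R3)] We have $\rho(X\natural X')=\rho(X)\rho(X')$.
\end{enumerate}
For (R3), take a Heegaard triple for the split link that is a connected sum at the basepoint. The triangle maps in the hat theory are then tensor products.

\begin{proof}[Proof of Theorem \ref{thm:exotic}\eqref{it:exotic}]
The traces are homeomorphic by (Y1). If $\varep(K)\in\{0,1\}$, then Lemma \ref{lem:jump} and the trace invariance of $\nuhat$ distinguish them, as in \cite{HW}. So assume that $\varep(K)=-1$. In particular, $K$ is nontrivial. Suppose that
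\[
f\colon X_n(P_{n,0}(K))\to X_n(Q_{n,0}(K))
\]
is a diffeomorphism.

By (Y1) and (Y3), the JSJ pieces of $M_{R,0}\cup Z_K$ are $M_{R,0}$ and the JSJ pieces of $Z_K$. By (Y2), the manifold $M_{P,0}$ has $S^1\times S^2$ as a Dehn filling. If it embedded in $S^3$, it would be the exterior of a nontrivial knot, contradicting Property R \cite{Gabai}. So it is not a JSJ piece of $Z_K$. After an isotopy, $f$ therefore carries $M_{P,0}$ to $M_{Q,0}$ and $Z_K$ to itself. On $Z_K$ it preserves the orientation, the longitudinal slope, and the meridional slope \cite{GL}. Hence it acts by $\pm\operatorname{id}$ on $H_1(\partial Z_K)$ and preserves every slope.

It follows that $f$ extends over the handles of Lemma \ref{lem:handle}, giving
\[
X_{-1}(P_{-1,0}(O))\,\natural\,X_{n+1}(K)\cong X_{-1}(Q_{-1,0}(O))\,\natural\,X_{n+1}(K).
\]
We have $\nuhat(P_{-1,0}(O))=1$ by Lemma \ref{lem:jump}, and $\nuhat(Q_{-1,0}(O))=0$ by (Y2). Thus (R2) and (R3) give
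\[
2\rho(X_{n+1}(K))=\rho(X_{n+1}(K)).
\]
This contradicts (R1), because $n+1<2\tau(K)+1=\nuhat(K)$.
\end{proof}

The use of the JSJ torus to extend a diffeomorphism over an extra handle follows \cite[Section 2.2]{HMP}.

\begin{proof}[Proof of Corollary \ref{cor:classes}]
If $n<2\tau(K)$, take $J=Q_{n,0}(K)$ and $J'=P_{n,0}(K)$. If $n>2\tau(K)$, do the same for $-K$ and $-n$, and then reverse orientations.
\end{proof}

\subsection{Slice companions}

\begin{proof}[Proof of Theorem \ref{thm:exotic}\eqref{it:slice}]
First take the companion to be $O$. By (Y1), (Y2), and Property R, both satellites are unknotted, so both traces are $S^2\times D^2$. By Gluck's computation of the mapping class group of $S^2\times S^1$ \cite{Gluck}, a diffeomorphism of $S^2\times S^1$ that extends to a homeomorphism of $S^2\times D^2$ also extends to a diffeomorphism. Hence (Y1) gives a diffeomorphism
\[
g\colon X_0(P_{0,m}(O))\to X_0(Q_{0,m}(O))
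\]
that is the identity on the solid torus $Z_O$.

Now let $D\subset B^4$ be a slice disk for $K$. Its tubular neighborhood $D\times D^2$ is a $4$-ball that meets $S^3$ in a $0$-framed neighborhood of $K$. In the boundary of this $4$-ball, $K$ is an unknot with exterior $D\times S^1$. The satellite lies in this boundary, and so
\[
X_0(R_{0,m}(K))=X_0(R_{0,m}(O))\cup_{Z_O=D\times S^1}\overline{B^4\setminus(D\times D^2)}.
\]
The second piece and the gluing are the same for $R=P$ and $R=Q$. Extend $g$ by the identity on that piece.
\end{proof}

\begin{remark}\label{rem:table}
Let $J=P_{n,m}(O)$ with $n>0$ and $m\geq0$. The values $\tau(J)=0$ and $\varep(J)=1$ are stated in \cite[Table 1]{HW} for $m=0$, and in \cite{ST} for $m\geq1$. They would imply $\nu(-J)=1$.

However, $J$ is unknotted by the crossing change in (Y2). The sign of that crossing does not depend on $n$ or $m$, and it is positive because $\tau(P_{-1,0}(O))=1$. The crossing change inequality for $\nu^+$ \cite{BCG} therefore gives $\nu^+(-J)=0$. Since $\nu\leq\nu^+$ \cite{HomWu}, we get $\nu(-J)\leq0$.

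So the stated values cannot both be correct, and the exotic pairs with $n>0$ deduced from them, including those in \cite[Theorem 1.3(1)]{HW}, remain unproved. We have not used these values of $\varep$. The trace invariance and vanishing theorems of \cite{HW} are unaffected.
\end{remark}

\section{Obstructing symplectic fillings}\label{sec:fillings}

Hom and Wan proved that $X_n(J)$ is not a strong symplectic filling if $n>\nuhat(J)$, or if $n=\nuhat(J)\neq0$ \cite[Theorem 1.11]{HW}.

\begin{proof}[Proof of Theorem \ref{thm:filling}]
By Theorem \ref{thm:homeo} or Theorem \ref{thm:cobordism}, we have $n>\nuhat(K')$. Apply the result above to $J=K'$.
\end{proof}

For odd framings, the obstruction of \cite{HW} does not pass to homeomorphic traces. It applies to $X_1(Q_{1,0}(T_{2,3}))$, since $\nuhat(T_{2,3})=1$. But the homeomorphic trace $X_1(P_{1,0}(T_{2,3}))$ is a Stein domain, by the proof of \cite[Theorem 4.1]{Yasui}.

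\end{document}
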